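\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\ta}{tree\text{-}\alpha}
\newcommand{\mca}{\mathcal}
\newcommand{\sm}{\setminus}
\newcounter{tbox}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{tbox}\noindent(\thetbox)\ \emph{#1}\par\medskip}

\title{A sharp grid theorem for perforated graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $(c,o)$-perforated if it has no $c$ pairwise anticomplete induced cycles of length at least $o+2$. Alecu, Chudnovsky, Hajebi and Spirkl proved that every such graph of sufficiently large treewidth contains $K_t$, $K_{t,t}$ or a full $(s,o)$-occultation as an induced subgraph. How large does the treewidth have to be? We show that the answer is $\Theta(s^{c-1})$ for all fixed $c\ge 2$, $o\geq 1$ and $t\ge 3$.

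The upper bound comes from a stronger theorem in which cliques are allowed. If a $(c,o)$-perforated graph has no induced $K_{t,t}$ and no full $(s,o)$-occultation, then its tree-independence number is at most $O(ts^{c-1})+t^{O(1)}$, and at most $O(s^{c-1})+t^{O(1)}$ when $o\le 2$. In both cases the main term is optimal up to a factor depending only on $c$ and $o$. The proof also shows that $(c,o)$-perforated graphs with no induced $K_{t,t}$ have logarithmic tree-independence number.
\end{abstract}

\section{Introduction}

\subsection{Background}

All graphs are finite and simple. A graph $G$ \emph{contains} $H$ if $H$ is isomorphic to an induced subgraph of $G$, and is \emph{$H$-free} otherwise. Two sets of vertices \emph{touch} if they intersect or are joined by an edge; otherwise they are \emph{anticomplete}. For positive integers $c$ and $o$, a graph is \emph{$(c,o)$-perforated} if it has no $c$ pairwise anticomplete induced cycles, each of length at least $o+2$.

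Bonamy, Bonnet, D\'epr\'es, Esperet, Geniet, Hilaire, Thomass\'e and Wesolek~\cite{BBD} discovered that sparse $(2,1)$-perforated graphs can have large treewidth. Their example consists of a path and a stable set $\{x_1,\dots,x_s\}$, where $x_i$ has one neighbor in each gap left on the path by the neighbors of $x_1,\dots,x_{i-1}$. A \emph{full $(s,o)$-occultation} is a relaxed version of this graph. The vertex $x_i$ may have several neighbors in a gap, and it may skip a gap of length less than $o$ whose ends are adjacent to the same $x_j$. Section~\ref{sec:eclipse} has the exact definition. These graphs are $(2,o)$-perforated and have treewidth at least $s-1$ \cite[Theorem 3.1]{ACHS}. Together with cliques and bicliques, they account for all large treewidth in perforated graphs:

\begin{theorem}[Alecu, Chudnovsky, Hajebi and Spirkl \cite{ACHS}]\label{thm:source}
For all positive integers $c,o,s,t$ there is an integer $\tau=\tau(c,o,s,t)$ such that every $(c,o)$-perforated graph of treewidth more than $\tau$ contains $K_t$, $K_{t,t}$ or a full $(s,o)$-occultation.
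\end{theorem}

The proof of Theorem~\ref{thm:source} applies Ramsey's theorem inside an induction on $s$, and the resulting function $\tau$ is enormous. Chudnovsky, Hajebi and Spirkl~\cite{XVI,XVII} later found related unavoidable structures in larger classes.

Good bounds are known for other questions about perforated graphs. It is shown in \cite{BBD} that an $n$-vertex $(c,1)$-perforated graph with no $K_{t,t}$ subgraph has a feedback vertex set of size $O_{c,t}(\log n)$. Ahn, Gollin, Huynh and Kwon~\cite{AGHK} (for $o=1$) and Czy\.zewska, Masa\v{r}\'ik, Pilipczuk, Reinald and Rz\k{a}\.zewski~\cite{CMPRR} (for all $o$) proved that a bounded number of closed neighborhoods meet all induced cycles of length at least $o+2$. They deduce that perforated graphs excluding an induced star have bounded tree-independence number. These results do not bound the width in terms of the size of an occultation.

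\subsection{The main results}

We determine the order of growth of $\tau$ as a function of $s$. For a set $X$ of vertices, let $\alpha(X)$ be the largest size of a stable subset of $X$. The \emph{tree-independence number} $\ta(G)$ is the least $k$ such that $G$ has a tree decomposition in which every bag $X$ satisfies $\alpha(X)\le k$ \cite{DMS,Yolov}. Complete graphs have tree-independence number one, so a grid theorem for this parameter cannot have a clique as an outcome. Throughout the paper, we write
\[
\theta=\begin{cases}1&\text{if } o\le 2,\\ t&\text{if } o\ge 3.\end{cases}
\]

\begin{theorem}\label{thm:main}
For all $c\ge2$ and $o\ge 1$ there is a constant $\gamma$ such that the following holds for all $s\ge1$ and $t\ge2$. Let $G$ be a $(c,o)$-perforated graph that contains neither $K_{t,t}$ nor a full $(s,o)$-occultation. Then
\[
\ta(G)\le \gamma\,\theta\, s^{c-1}+t^{\gamma}.
\]
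\end{theorem}

\begin{corollary}\label{cor:tw}
For all $c\ge2$ and $o\ge 1$ there is a constant $\gamma$ such that for all $s\geq 1$ and $t\ge2$, every $(c,o)$-perforated graph with no $K_{t,t}$ subgraph and no full $(s,o)$-occultation has treewidth at most $t^\gamma s^{c-1}$. Consequently, Theorem~\ref{thm:source} holds with $\tau=4^{\gamma t}s^{c-1}$.
\end{corollary}

An occultation has treewidth about $s$, so one might expect a linear bound. This is true only for $c=2$.

\begin{theorem}\label{thm:lower}
Let $c\ge2$, $o\ge1$, $t\ge2$ and $s\ge 8c$. There is a triangle-free $(c,o)$-perforated graph with no $K_{t,t}$ subgraph and no full $(s,o)$-occultation, whose treewidth and tree-independence number are both at least
\[
\frac{\theta}{2}\Big(\frac{s}{8c}\Big)^{c-1}.
\]
If $t=2$ or $o\le2$, then this graph can be chosen with arbitrarily large girth.
\end{theorem}

So the best $\tau$ in Theorem~\ref{thm:source} is $\Theta(s^{c-1})$ for all fixed $c\geq 2$, $o\ge1$ and $t\ge3$. Moreover, once $s\ge t^\gamma$, Theorem~\ref{thm:main} is optimal in both $s$ and $t$, up to a factor depending only on $c$ and $o$. We do not determine the best exponent of $t$ in the additive term, or in Corollary~\ref{cor:tw}.

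The proof also extends the logarithmic bound of \cite{BBD} to long cycles and to graphs with large cliques. Logarithms are in base two.

\begin{corollary}\label{cor:log}
For all $c\ge2$ and $o\ge 1$ there is a constant $\gamma$ such that for all $n,t\ge 2$, every $K_{t,t}$-free $(c,o)$-perforated graph on $n$ vertices has tree-independence number at most $\gamma\theta\log n+t^\gamma$.
\end{corollary}

\subsection{Outline of the proof}

We work with \emph{eclipses}, which are like occultations except that each $x_i$ is replaced by a set of at most $2c$ vertices. We show that the tree-independence number is at most \emph{linear} in the height of the highest eclipse. The exponent $c-1$ arises only when an eclipse is thinned to an occultation.

The linear bound has three ingredients. A \emph{swarm} is a stable set together with many pairwise anticomplete paths, where each vertex of the stable set has neighbors in a constant fraction of the paths. A \emph{spindle} is a set of pairwise anticomplete paths, called strands, that form long cycles through one or two common vertices.

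First, a swarm with about $\theta h$ vertices and polynomially many paths contains an eclipse of height $h$. Also, a swarm with $t^{O(1)}$ vertices and $M$ paths contains a spindle with $2M$ strands. Second, if there is no swarm, then the spindles with as many strands as the swarm would have paths can all be destroyed by deleting a set of small stability number. Together, these two facts let us halve the size of the largest spindle repeatedly, at an additive cost of $t^{O(1)}$ each time. Third, a graph with no spindle on $t^{O(1)}$ strands has tree-independence number $t^{O(1)}$.

Two ideas come from \cite{ACHS}. One is the use of matchings and vertex covers in a ``transition graph,'' which underlies Section~\ref{sec:swarm}. The other is the induction on $c$ in Section~\ref{sec:thin}, which is modeled on \cite[Theorem 4.1]{ACHS}. The halving argument is in the spirit of the cycle rank argument of \cite{BBD}. To handle large cliques, we use linear programming duality in the manner of Chudnovsky, E~S and Lokshtanov~\cite{CEL}.

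Sections~\ref{sec:prelim} and~\ref{sec:eclipse} contain tools and definitions, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Section~\ref{sec:thin} thins eclipses. The first two ingredients are in Sections~\ref{sec:swarm} and~\ref{sec:spindle}, and the third is in Sections~\ref{sec:nolong} and~\ref{sec:seed}. We finish the proof in Section~\ref{sec:end}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. Paths and cycles are induced unless stated otherwise, and we identify induced subgraphs with their vertex sets. The \emph{length} of a path is its number of edges, and $P^*$ is the interior of a path $P$. We write $N[X]$ for the set of vertices that touch $X$, and $N(X)=N[X]\sm X$.

From now on we fix $c\ge2$, $o\ge1$ and $t\ge2$. Constants hidden by $O(\cdot)$ depend only on $c$ and $o$. Since $t\ge 2$, such constants are absorbed by $t^{O(1)}$. A cycle is \emph{long} if its length is at least $o+2$, and \emph{perforated} means $(c,o)$-perforated. A graph is perforated if and only if it does not have the disjoint union of $c$ cycles of length $o+2$ as an induced minor. Hence induced minors of perforated graphs are perforated. A graph is \emph{tame} if it is perforated and $K_{t,t}$-free.

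We use the following two results. The first is a consequence of \cite[Theorem 1.3]{CMPRR}. The second is the polynomial version of a theorem of K\"uhn and Osthus~\cite{KO}, applied to a disjoint union of cycles.

\begin{theorem}[Czy\.zewska, Masa\v{r}\'ik, Pilipczuk, Reinald and Rz\k{a}\.zewski \cite{CMPRR}]\label{thm:EP}
There is a positive integer $d=d(c,o)$ such that every perforated graph $G$ has a set $X$ of at most $d$ vertices for which $G\sm N[X]$ has no long cycle.
\end{theorem}

\begin{theorem}[Bourneuf, Buci\'c, Cook and Davies \cite{BBCD}; Gir\~ao and Hunter \cite{GH}]\label{thm:KO}
There is a positive integer $\beta=\beta(c,o)$ such that for all $r\ge2$, every perforated graph $G$ with no $K_{r,r}$ subgraph has at most $r^\beta|V(G)|$ edges.
\end{theorem}

Let $D=t^\beta$ and $\nu=c(o+2)$. By a theorem of Mader~\cite{Mader}, there is a positive integer $\mu=\mu(c,o)$ such that every graph $J$ with no $K_\nu$ minor has at most $\mu|V(J)|$ edges. The symbols $d,\beta,D,\nu,\mu$ keep these meanings throughout. We also use Tur\'an's theorem: a graph with $m$ vertices and average degree $a$ has a stable set of size at least $m/(a+1)$.

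\begin{lemma}\label{lem:sparse}
Let $I,J$ be stable sets in a tame graph $G$. There are at most $D(|I|+|J|)$ pairs $(u,v)\in I\times J$ with $u$ equal or adjacent to $v$.
\end{lemma}
\begin{proof}
The graph $G[I\cup J]$ is bipartite and $K_{t,t}$-free, so it has no $K_{t,t}$ subgraph. By Theorem~\ref{thm:KO}, the number of pairs is at most $D|I\cup J|+|I\cap J|$.
\end{proof}

The \emph{trace} of a path $P$ on a set $S$ is $N(P)\cap S$. The proof of part (b) below is a standard sampling argument.

\begin{lemma}\label{lem:trace}
Let $S$ be a stable set in a perforated graph $G$ with $|S|\ge2$, and let $\mca P$ be a set of pairwise anticomplete paths in $G\sm S$.
\begin{enumerate}[\rm (a)]
\item The members of $\mca P$ have at most $|S|^\nu$ distinct traces on $S$.
\item Let $\Delta\ge2$. Suppose that every trace has size at most $\Delta$, and that we can choose a $2$-subset $e_P$ of the trace of each $P\in\mca P$ so that the sets $e_P$ are distinct. Then $|\mca P|\le4\mu\Delta|S|$.
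\end{enumerate}
\end{lemma}
\begin{proof}
Let $S'\subseteq S$, and let $J$ be a graph on $S'$ in which every edge is the trace on $S'$ of some member of $\mca P$. Contracting these members shows that the $1$-subdivision of $J$ is an induced minor of $G$. Disjoint cycles of $J$, induced or not, become anticomplete induced cycles in the $1$-subdivision. So $J$ has no $K_\nu$ minor.

In particular, the traces shatter no set of size $\nu$. Now (a) follows from the Sauer--Shelah lemma \cite{Sauer,Shelah}, since $\sum_{i<\nu}\binom{|S|}{i}\le|S|^\nu$.

For (b), put each vertex of $S$ in $S'$ independently with probability $1/\Delta$. Let the edges of $J$ be the sets $e_P$ for which the trace of $P$ on $S'$ is exactly $e_P$. Each $e_P$ is an edge with probability at least $\Delta^{-2}(1-1/\Delta)^\Delta\ge1/(4\Delta^2)$. Since $|E(J)|\le\mu|S'|$, taking expectations gives $|\mca P|/(4\Delta^2)\le\mu|S|/\Delta$.
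\end{proof}

Let $\mca F$ be a family of non-empty sets of vertices. The \emph{order} of $\mca F$ is the minimum of $\alpha(Y)$ over all sets $Y$ that meet every member of $\mca F$. The order of a union of families is at most the sum of their orders.

\begin{lemma}\label{lem:select}
Let $G$ be tame, and let $\mca F_1,\dots,\mca F_m$ be families, not necessarily distinct, of non-empty sets of at most $\ell$ vertices. If each family has order more than $16D\ell^2m$, then there are pairwise anticomplete sets $A_1\in\mca F_1,\dots,A_m\in\mca F_m$.
\end{lemma}
\begin{proof}
Let $q=16D\ell^2m$ and $\lambda=\ell/q$, and fix $i$. Consider the linear program that minimizes $z$ over all non-negative vertex weightings $y$ such that $y(A)\ge1$ for all $A\in\mca F_i$ and $y(I)\le z$ for all stable sets $I$. For a feasible solution, the set $Y=\{v:y(v)\ge1/\ell\}$ meets every member of $\mca F_i$, and $\alpha(Y)\le\ell z$. So the optimum exceeds $1/\lambda$.

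By duality, there are non-negative numbers $p_A$ for $A\in\mca F_i$ with sum more than $1/\lambda$, and a probability distribution $(r_I)$ on stable sets, such that $\sum_{A\ni v}p_A\le\sum_{I\ni v}r_I$ for all $v$. After normalizing, we have a random member $A_i$ of $\mca F_i$ and a random stable set $I_i$ with
\[
\Pr(v\in A_i)\le\lambda\Pr(v\in I_i)\qquad\text{for all }v.
\]
By deleting each vertex from $I_i$ with a suitable probability, we may assume that equality holds for all $v$. Then $\mathbb E|I_i|\le\ell/\lambda$.

Choose all of these objects independently. For $i\ne j$, sum over the pairs $(u,v)$ with $u$ equal or adjacent to $v$. Lemma~\ref{lem:sparse} gives
\[
\Pr(A_i\text{ touches }A_j)\le\lambda^2\sum_{(u,v)}\Pr(u\in I_i,\ v\in I_j)\le\lambda^2D\cdot\frac{2\ell}{\lambda}=\frac1{8m}.
\]
Each of these events is mutually independent of all but at most $2m$ of the others. By the Lov\'asz local lemma \cite{AS}, with positive probability none of them occurs.
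\end{proof}

\section{Occultations and eclipses}\label{sec:eclipse}

We follow the language of \cite{ACHS}, with small changes. An \emph{asterism} in $G$ is a pair $(S,L)$, where $L$ is a path of non-zero length and $S$ is a stable set in $G\sm L$ that is anticomplete to the ends of $L$. For $p\ge1$, it is \emph{$p$-ample} if for all distinct $x,y\in S$, every neighbor of $x$ in $L$ is at distance at least $p$ along $L$ from every neighbor of $y$ in $L$. \emph{Ample} means $1$-ample, that is, no vertex of $L$ has two neighbors in $S$.

For $T\subseteq S$, a \emph{$T$-piece} is a subpath $P$ of $L$ of non-zero length such that $P^*$ is anticomplete to $T$, and each end of $P$ is an end of $L$ or has a neighbor in $T$. The $T$-pieces partition the edges of $L$, and their interiors are pairwise anticomplete. A $T$-piece is \emph{closed} if its ends have a common neighbor in $T$, and \emph{open} otherwise. It is \emph{wide} if it is open or has length at least $o$.

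A \emph{layering} of height $h$ is a sequence $(L;X_1,\dots,X_h)$ with the following properties, where the sets $X_j$ are pairwise disjoint and $S_j=X_1\cup\dots\cup X_j$.
\begin{enumerate}[(L1),leftmargin=15mm]
\item $(S_h,L)$ is an ample asterism.
\item For all $j\in[h]$, every wide $S_{j-1}$-piece contains a vertex with a neighbor in $X_j$.
\end{enumerate}
By (L1), the vertex in (L2) lies in the interior of the piece.

A \emph{full $(s,o)$-occultation} is a layering of height $s$ in which each $X_j$ is a single vertex. This agrees with \cite{ACHS}, where (L2) is called being ``interrupted'' for open pieces and ``$o$-invaded'' for closed pieces. An \emph{$h$-eclipse} is a layering of height $h$ such that $(S_h,L)$ is $o$-ample and $|X_j|\le2c$ for all $j$. Let
\[
\rho=\lceil\log(2c)\rceil+2.
\]

\begin{lemma}\label{lem:pieces}
Let $(L;X_1,\dots,X_h)$ be a layering.
\begin{enumerate}[\rm (a)]
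\item If $T\subseteq T'\subseteq S_h$, then every wide $T$-piece contains a wide $T'$-piece.
\item If $0\le j<j'\le h$, then every wide $S_j$-piece contains at least $2^{j'-j}$ open $S_{j'}$-pieces.
\item If $0\le j<j'\le h$ and $P$ is a wide $S_j$-piece, then $(P;X_{j+1},\dots,X_{j'})$ is a layering. It is an eclipse if the original layering is.
\item If the layering is an eclipse, $j+\rho\le h$, and $P$ is a wide $S_j$-piece, then there are $x\in X_{j+\rho}$ and a subpath $Q$ of $P^*$ such that $Q\cup\{x\}$ is a long cycle.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P$ be a wide $T$-piece. Its ends have no neighbors in $S_h\sm T$. If $P^*$ is anticomplete to $T'$, then $P$ is itself a wide $T'$-piece. Otherwise the first and last $T'$-pieces in $P$ are distinct and open, because each has exactly one end with a neighbor in $T'\sm T$. This proves (a). Together with (L2), it also proves (b) by induction on $j'-j$.

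For (c), the ends of $P$ are anticomplete to $S_h\sm S_j$. For $j<i\le j'$, every wide $(S_{i-1}\sm S_j)$-piece of $P$ is a wide $S_{i-1}$-piece of $L$. So (L1) and (L2) are inherited.

For (d), by (b) the path $P$ contains $2^{\rho-1}>2c$ open $S_{j+\rho-1}$-pieces. Hence some $x\in X_{j+\rho}$ has neighbors in the interiors of two of them. Between these neighbors lies a vertex $v$ with a neighbor in $S_{j+\rho-1}$. Let $Q$ be the subpath between the nearest neighbors of $x$ on the two sides of $v$. By $o$-ampleness, $Q$ has length at least $2o$, so $Q\cup\{x\}$ is a long cycle.
\end{proof}

Most of the paper is devoted to the following theorem.

\begin{theorem}\label{thm:eclipse}
Let $h\ge1$, and let $G$ be a tame graph with no $h$-eclipse. Then there is a set $Y$ meeting every long cycle of $G$ with $\alpha(Y)\le O(\theta h)+t^{O(1)}$. Moreover, $\ta(G)\le O(\theta h)+t^{O(1)}$.
\end{theorem}

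\section{Missing letters: the lower bound}\label{sec:lower}

We start from an occultation and allow each gap to miss up to $c-2$ of the later vertices $x_j$. This keeps the graph perforated. The missing vertices are then placed on $c-2$ different scales so as to spoil every large occultation.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $k=c-1$, $r=\lfloor(s-1)/(4k)\rfloor$ and $n=r^k$. Then $r\ge2$, $r\ge s/(8k)$ and $s>4kr$. Let $u=1$ if $o\le2$, and $u=t-1$ if $o\ge3$. So $\theta/2\le u<t$. Let $g\ge o+2$ be any integer.

We build an ordered forest whose nodes are labeled with $(k-1)$-tuples of integers. There are $un$ roots, at depth $0$, each labeled $(0,\dots,0)$. A node at depth $l<n$ with label $a$ has $k+2$ children. The last three have label $a$. For $i\in[k-1]$, the $i$th child has label $a$ if $a_i>l+1$; otherwise its label is $a$ with $a_i$ replaced by $l+1+r^i$. Thus every label $a$ at depth $l$ satisfies $a_i\le l+r^i$ for all $i$.

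Each node has a word made of blanks and \emph{letters} $1,\dots,n$. The word of a node at depth $n$ consists of $g$ blanks. The word of a node at depth $l<n$ is the concatenation of the words of its children, with one symbol inserted between each two consecutive children. This symbol is a blank if $l+1$ is an entry of the label of the node, and is the letter $l+1$ otherwise.

Let $L_0$ be a path whose vertices are the positions of the concatenation of the words of the roots. Let $L_v$ be the subpath corresponding to a node $v$. Form $G_1$ from $L_0$ by adding a stable set $\{x_1,\dots,x_n\}$, with $x_j$ adjacent to the positions of the letter $j$. Form $G$ from $G_1$ by replacing each $x_j$ with $u$ pairwise non-adjacent \emph{copies}. We call these copies \emph{apexes}.

\sta{\label{st:letters}Let $v$ be a node at depth $l$ with label $a$. A letter $j$ occurs in $L_v$ if and only if $j>l$ and $j$ is not an entry of $a$. In that case, $L_v$ has two consecutive occurrences of $j$ with no smaller letter between them.}

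The letter $j$ is inserted only by nodes at depth $j-1$. If $a_i=j>l$, then this entry is unchanged in all descendants of $v$ down to depth $j-1$, so $j$ does not occur in $L_v$. If $j>l$ is not an entry of $a$, follow last children from $v$ to a node at depth $j-1$ with label $a$. This node inserts $j$ on both sides of the word of its second child. This proves \eqref{st:letters}.

\sta{\label{st:between}Between any two positions with letters at most $j$, there is a subpath $L_v$ with $v$ at depth $j$.}

Indeed, $L_0$ consists of the subpaths $L_v$ with $v$ at depth $j$, which have no such letters, with at most one further position between consecutive subpaths. This proves \eqref{st:between}.
\medskip

In particular, $G_1$ has girth more than $g$, and $G$ is triangle-free. Since $u<t$, a $K_{t,t}$ subgraph of $G$ would give a $4$-cycle in $G_1$, so there is none. By \eqref{st:letters}, the word of each root contains every letter. Deleting the last position of each of these words and contracting what remains of it gives $K_{un,un}$ as an induced minor of $G$. So the treewidth and tree-independence number of $G$ are at least $un\ge(\theta/2)(s/(8c))^{c-1}$; see \cite{DMS} for the latter.

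\sta{\label{st:perf}$G$ is perforated.}

If $u>1$, then long cycles have length at least five, so a union of anticomplete long cycles has no two copies of the same vertex. It therefore suffices to show that $G_1$ has no $k+1$ pairwise anticomplete cycles. Given such cycles, take the largest index of an apex in each. Let $j$ be the smallest of these $k+1$ indices, attained by a cycle $H$. Then $H$ contains a subpath of $L_0$ between two positions with letters at most $j$. By \eqref{st:letters} and \eqref{st:between}, all but at most $k-1$ of the vertices $x_{j+1},\dots,x_n$ have neighbors in $H$. But $k$ of them lie on the other cycles, a contradiction. This proves \eqref{st:perf}.
\medskip

Suppose now that $(L;\{y_1\},\dots,\{y_s\})$ is a full $(s,o)$-occultation in $G$. The path $L$ has at least four vertices, so it has no two copies of the same vertex, and hence at most $n<2^{kr}$ apexes. By Lemma~\ref{lem:pieces}(b), some open $\{y_1,\dots,y_{kr}\}$-piece has no apex in its interior $I$. So $I$ is a subpath of $L_0$.

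Let $i>kr\ge2$. By Lemma~\ref{lem:pieces}(b) and (L2), the vertex $y_i$ has a neighbor in $I$ and at least four neighbors in $L$. So $y_i$ is an apex. By ampleness, these apexes correspond to distinct letters. Let $Y$ be the set of these letters; then $|Y|=s-kr$. A subpath of $I$ between two occurrences of a letter has length more than $o$. So Lemma~\ref{lem:pieces}(a) and (L2) imply:

\sta{\label{st:chain}Of any two letters in $Y$, one occurs between every two consecutive occurrences in $I$ of the other.}

Since $|Y|\ge2$, by \eqref{st:between} there is a node $v$ with $L_v\subseteq I$. Choose $v$ with minimum depth $l_0$, and let $a$ be its label. By \eqref{st:between} again, at most one letter smaller than $l_0$ occurs in $I$. Let $Y'$ be the set of letters in $Y$ that are larger than $l_0$ and are not entries of $a$. Then $|Y\sm Y'|\le k+1$.

\sta{\label{st:spaced}Let $i\in[k-1]$, and let $j'<j$ be in $Y'$ with $j\ge l_0+2r^i$. Then $j-j'\ge r^i$.}

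Suppose not. Let $l=j-r^i$, so that $a_i\le l_0+r^i\le l<j'$. Follow last children from $v$ to depth $l-1$, and let $w$ be the $i$th child of the node reached. The label of $w$ is $a$ with $a_i$ replaced by $j$. By \eqref{st:letters}, the letter $j'$ occurs twice in $L_w$, while $j$ does not occur there. Also by \eqref{st:letters}, the path $L_v$ has two consecutive occurrences of $j$ with no $j'$ between them. This contradicts \eqref{st:chain}, and proves \eqref{st:spaced}.
\medskip

Consider the interval $(l_0,l_0+2r]$ and the intervals $(l_0+2r^i,l_0+2r^{i+1}]$ for $i\in[k-1]$. They cover $Y'$, and by \eqref{st:spaced} each contains at most $2r$ members of $Y'$. Thus $s\le kr+(k+1)+2kr\le4kr$, a contradiction.

Finally, if $t=2$ or $o\le 2$, then $G=G_1$ has girth more than $g$. This completes the proof of Theorem~\ref{thm:lower}.
\end{proof}

\section{Thinning an eclipse}\label{sec:thin}

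\begin{theorem}\label{thm:thin}
Let $s\ge1$. Every perforated graph with a $(c\rho s^{c-1})$-eclipse contains a full $(s,o)$-occultation.
\end{theorem}
\begin{proof}
Let $G$ be a graph with no full $(s,o)$-occultation. Define $N_0=\rho$ and $N_k=s(N_{k-1}+\rho)$. By induction, $N_k\le(k+1)\rho s^k$. The following statement for $k=c-1$ implies the theorem.

\sta{\label{st:thin}If $(L;X_1,\dots,X_h)$ is an eclipse in $G$ with $h\ge N_k$, then $S_h\cup L^*$ contains $k+1$ pairwise anticomplete long cycles.}

We use induction on $k$. The case $k=0$ is Lemma~\ref{lem:pieces}(d). Let $k\ge1$ and $m=N_{k-1}+\rho$. For each $i\in[s]$, choose a wide $S_{im-\rho}$-piece. By Lemma~\ref{lem:pieces}(d), there are $x_i\in X_{im}$ and a path $Q_i$ in the interior of this piece such that $H_i=Q_i\cup\{x_i\}$ is a long cycle.

Suppose that for every $i$, the vertex $x_i$ has a neighbor in every wide $S_{(i-1)m}$-piece. Then by Lemma~\ref{lem:pieces}(a), $(L;\{x_1\},\dots,\{x_s\})$ is a full $(s,o)$-occultation, a contradiction. So for some $i$ there is a wide $S_{(i-1)m}$-piece $P$ that is anticomplete to $x_i$.

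By Lemma~\ref{lem:pieces}(c), $(P;X_{(i-1)m+1},\dots,X_{im-\rho})$ is an $N_{k-1}$-eclipse. By induction, $S_{im-\rho}\cup P^*$ contains $k$ pairwise anticomplete long cycles. The cycle $H_i$ is anticomplete to $S_{im-\rho}$. Also, $Q_i$ lies in the interior of an $S_{(i-1)m}$-piece, and this piece is not $P$ because $x_i$ has neighbors in $Q_i$. So $H_i$ is anticomplete to $P^*$, and we may add it to the $k$ cycles. This proves \eqref{st:thin}.
\end{proof}

\section{From swarms to eclipses}\label{sec:swarm}

An \emph{$(R,M)$-swarm} in $G$ is a pair $(S,\mca L)$, where $S$ is a stable set of size $R$ and $\mca L$ is a set of $M$ pairwise anticomplete paths in $G\sm S$, such that each vertex of $S$ has neighbors in at least $M/(4d)$ members of $\mca L$.

For $M\ge2$, an \emph{$M$-spindle} in $G$ consists of a set $C$ of one or two vertices, called the \emph{core}, and $M$ pairwise anticomplete paths in $G\sm C$, called \emph{strands}, such that the union of $C$ and any two strands contains a long cycle. An \emph{$M$-flower} is an $M$-spindle whose core is a single vertex, called its \emph{center}.

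Let $h_0=\rho+\lceil\log(64cd)\rceil$, and define
\[
n(h)=2ch+8d,\qquad R(h)=(8\mu o\theta+1)\,n(h)+c(ot)^2,\qquad M(h)=32do\,R(h)^{\nu+2}.
\]
Write $R_0=R(h_0)$ and $M_0=M(h_0)$. Then $R(h)=O(\theta h+t^2)$, $M_0=t^{O(1)}$ and $M(h)\le h^{\nu+2}M_0$.

\begin{theorem}\label{thm:swarm}
Let $h\ge h_0$ and $M\ge M(h)$. Every tame graph with an $(R(h),M)$-swarm has an $h$-eclipse and a $2M$-flower.
\end{theorem}
\begin{proof}
Write $R=R(h)$ and $n=n(h)$, and let $(S,\mca L)$ be the swarm. Traces are taken on $S$. A subpath of a member of $\mca L$ is \emph{short} if it has at most $o$ vertices. A short subpath $P$ is \emph{rare} if fewer than $R^2$ members of $\mca L$ have a subpath with the same trace and the same number of vertices as $P$. Let $\mca L_1$ be the set of members of $\mca L$ with no rare short subpath, and let $\mca E$ be the set of traces of their short subpaths.

\sta{\label{st:rare}We have $|\mca L\sm\mca L_1|\le oR^{\nu+2}$, and every member of $\mca E$ has size at most $ot$.}

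Choose one rare subpath in each member of $\mca L\sm\mca L_1$. By Lemma~\ref{lem:trace}(a), these have at most $R^\nu$ distinct traces, and each trace occurs at most $oR^2$ times. This gives the first assertion. Next, a vertex on a member of $\mca L_1$ has the same trace as $R^2\ge t$ pairwise non-adjacent vertices. Since the graph is $K_{t,t}$-free, this trace has size less than $t$. This proves \eqref{st:rare}.

\sta{\label{st:ample}There is $T_0\subseteq S$ with $|T_0|=n$ such that $|e\cap T_0|\le1$ for all $e\in\mca E$.}

First let $o\ge3$. Call two vertices of $S$ \emph{close} if some member of $\mca E$ contains both. There are fewer than $R^2$ close pairs. So we can assign to each of them a short subpath whose trace is in $\mca E$ and contains the pair, using different members of $\mca L$ for different pairs. By Lemma~\ref{lem:trace}(b), there are at most $4\mu otR$ close pairs. By Tur\'an's theorem, $S$ has a subset of size at least $R/(8\mu ot+1)\ge n$ with no close pair.

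Now let $o\le2$. For $T\subseteq S$, suppose that $e_1,\dots,e_c\in\mca E$ are such that the sets $e_i\cap T$ are pairwise disjoint and have size at least two. Choose two vertices in each $e_i\cap T$ and two short subpaths with trace $e_i$, using $2c$ different members of $\mca L$. For each $i$, the two vertices and the two subpaths contain a cycle of length at least four, which is long since $o\le 2$. These $c$ cycles are pairwise anticomplete, a contradiction.

So a maximal collection of pairwise disjoint sets $e\cap T$ of size at least two covers at most $c\cdot ot$ vertices. Deleting these vertices from $T$ shrinks every set $e\cap T$ of size at least two. Starting with $T=S$ and doing this $ot$ times, we are left with at least $R-c(ot)^2\ge n$ vertices, no two in a common member of $\mca E$. This proves \eqref{st:ample}.
\medskip

By \eqref{st:ample}, on each member of $\mca L_1$, neighbors of distinct vertices of $T_0$ are at distance at least $o$. For $T\subseteq T_0$, a \emph{$T$-link} is a subpath $P$ of a member of $\mca L_1$ such that $P$ has length at least $o$, both ends of $P$ have neighbors in $T$, and $P^*$ is anticomplete to $T$. Its \emph{type} is $N(P)\cap T$, a set of size one or two. A type is \emph{$T$-frequent} if at least $2c$ members of $\mca L_1$ contain $T$-links of that type.

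\sta{\label{st:cover}For every $T\subseteq T_0$, some $Z\subseteq T$ with $|Z|\le2c$ meets all $T$-frequent types.}

A type $\{x\}$ together with one link of that type is a long cycle. A type $\{x,y\}$ together with two links of that type, from different members of $\mca L_1$, is also a long cycle. Given $c$ pairwise disjoint $T$-frequent types, we could take all the links from different members of $\mca L_1$, and obtain $c$ pairwise anticomplete long cycles. So the union of a maximal collection of pairwise disjoint $T$-frequent types has size at most $2c$. This proves \eqref{st:cover}.
\medskip

For $i=1,\dots,h$, let $Z_i$ be given by \eqref{st:cover} for $T_{i-1}$, and let $T_i=T_{i-1}\sm Z_i$. Then $|T_h|\ge8d$. Let $\mca L_2$ be the set of members $L$ of $\mca L_1$ such that for all $i\in[h]$, the type of every $T_{i-1}$-link in $L$ meets $Z_i$. There are at most $n^2$ types, so $|\mca L_1\sm\mca L_2|\le2chn^2\le R^3$. By \eqref{st:rare}, we have $|\mca L\sm\mca L_2|\le2oR^{\nu+2}\le M/(16d)$.

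Let $M'$ be the number of members of $\mca L$ that contain neighbors of at least two vertices of $T_h$. Double counting gives $|T_h|M/(4d)\le M'|T_h|+M$, so $M'\ge M/(8d)$. Hence at least $M/(16d)$ of these members belong to $\mca L_2$. In each of them, choose a minimal subpath $P$ containing neighbors of two vertices of $T_h$. Then $P$ is a $T_h$-link whose type has size two.

\sta{\label{st:iseclipse}For each such $P$, the sequence $(P;Z_h,Z_{h-1},\dots,Z_1)$ is an $h$-eclipse.}

The ends of $P$ have neighbors in $T_h$, and so have none in $T_0\sm T_h$. Thus $(T_0\sm T_h,P)$ is an $o$-ample asterism. To check (L2), let $i\in[h]$, and let $Q$ be a wide $(Z_h\cup\dots\cup Z_{i+1})$-piece of $P$. Each end of $Q$ has a neighbor in $T_i$, and $Q^*$ is anticomplete to $T_i$. If $Q$ is open, then its ends have different neighbors in $T_i$. So in every case $Q$ has length at least $o$, and $Q$ is a $T_i$-link. If $Q$ were anticomplete to $Z_i$, it would be a $T_{i-1}$-link whose type misses $Z_i$, contrary to the definition of $\mca L_2$. This proves \eqref{st:iseclipse}.
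\medskip

It remains to find the flower. Apply Lemma~\ref{lem:pieces}(b) and (d) to each eclipse in \eqref{st:iseclipse}. We obtain $2^{h-\rho}\ge64cd$ pairwise anticomplete subpaths of $P$, each forming a long cycle with a vertex of $Z_1$. Altogether there are at least $4cM$ such paths, and they are pairwise anticomplete. Since $|Z_1|\le2c$, at least $2M$ of them use the same vertex of $Z_1$. This completes the proof of Theorem~\ref{thm:swarm}.
\end{proof}

\section{Many spindles make a swarm}\label{sec:spindle}

\begin{lemma}\label{lem:spindles}
Let $R\ge 1$ and $M\ge4(d+1)R+8$, and let $G$ be a perforated graph with no $(R,M)$-swarm. Then $G$ does not have $2(d+1)R$ $M$-spindles with pairwise anticomplete cores.
\end{lemma}
\begin{proof}
Suppose there are $m=2(d+1)R$ such spindles, with cores $C_1,\dots,C_m$. Let $Z_i$ be the set of vertices that touch at least $M/(4d)$ strands of the $i$th spindle. Since $M/(4d)>1$, no vertex of $Z_i$ lies on one of these strands. As there is no swarm, $\alpha(Z_i)<R$. In particular, $Z_i$ meets fewer than $R$ cores. By Tur\'an's theorem, we may assume that $C_j\cap Z_i=\emptyset$ for all distinct $i,j\in[d+1]$. From now on we consider only the first $d+1$ spindles.

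Let $Z=Z_1\cup\dots\cup Z_{d+1}$. From each spindle, discard the strands that meet $Z$ or touch one of the other $d$ cores. At most $\alpha(Z)\le(d+1)R$ strands meet $Z$. The other cores have at most $2d$ vertices in total, and so touch at most $M/2$ strands. Let $G'$ be the subgraph induced by the $d+1$ cores and the remaining strands. Every vertex of $G'$ touches at most one of these cores.

Let $X$ be given by Theorem~\ref{thm:EP} applied to $G'$. Since $|X|\le d$, some core $C_i$ is anticomplete to $X$. By construction, $V(G')\cap Z_i\subseteq C_i$. So $X\cap Z_i=\emptyset$, and $X$ touches at most $M/4$ strands of the $i$th spindle. Hence at least $M/4-(d+1)R\ge2$ of its remaining strands are anticomplete to $X$. Together with $C_i$, they contain a long cycle of $G'\sm N[X]$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:kill}
Let $R,M$ be as in Lemma~\ref{lem:spindles}, and let $G$ be a tame graph with no $(R,M)$-swarm.
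\begin{enumerate}[\rm (a)]
\item There is a set $Y$ with $\alpha(Y)\le2(d+1)R$ such that $G\sm Y$ has no $M$-flower.
\item There is a set $Y$ with $\alpha(Y)\le128D(d+1)R$ such that $G\sm Y$ has no $M$-spindle.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a), let $Y$ be the set of all centers of $M$-flowers, and apply Lemma~\ref{lem:spindles}. For (b), Lemma~\ref{lem:spindles} and Lemma~\ref{lem:select}, with $\ell=2$ and $m=2(d+1)R$, show that the family of all cores of $M$-spindles has order at most $128D(d+1)R$.
\end{proof}

\section{Graphs with no long cycle}\label{sec:nolong}

We need the following statement, which is the case $c=1$ of our problem. Hajebi and Spirkl~\cite{HS} proved that $K_{t,t}$-free graphs excluding a fixed path have bounded tree-independence number. We need to exclude long cycles instead, and we need a polynomial bound, so we give a proof.

\begin{theorem}\label{thm:nolong}
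There is $\kappa=t^{O(1)}$ such that every $K_{t,t}$-free graph with no long cycle has tree-independence number at most $\kappa$.
\end{theorem}

Note that such graphs are tame. We begin by separating sets that are far apart.

\begin{lemma}\label{lem:far}
Let $G$ be a $K_{t,t}$-free graph with no long cycle, and let $A,B$ be connected sets at distance at least $2o+4$ in $G$. Then there is a set $Y$ disjoint from $A\cup B$ with $\alpha(Y)\le32D(o+1)^2$ such that no component of $G\sm Y$ meets both $A$ and $B$.
\end{lemma}
\begin{proof}
Contract $A$ and $B$ to vertices $a$ and $b$, and call the result $G'$. It has no long cycle, and we may assume that it has an $a$--$b$ path. A \emph{segment} is a subpath with $o$ vertices of an (induced) $a$--$b$ path, disjoint from $N[a]\cup N[b]$. For a segment $X$, let $A_X$ and $B_X$ be the components of $G'\sm N[X]$ that contain $a$ and $b$, respectively. Let $\phi(X)=|B_X|$.

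Take an $a$--$b$ path through $X$, and let $u$ and $u'$ be its vertices just before and just after $X$. Then $u$ has a neighbor in $A_X$, and $u'$ has a neighbor in $B_X$. No component of $G'\sm N[X]$ contains neighbors of both $u$ and $u'$, since this would give a long cycle through $X$. So $A_X\ne B_X$, and $u'$ is anticomplete to $A_X$.

\sta{\label{st:compare}Let $X,X'$ be anticomplete segments. Then the statements $X'\subseteq A_X$, $X\subseteq B_{X'}$ and $\phi(X')>\phi(X)$ are equivalent.}

Suppose that $X'\subseteq A_X$. Then $X\cup\{u'\}\cup B_X$ is connected, contains $b$, and is anticomplete to $X'$. So it lies in $B_{X'}$, and the other two statements follow. By the symmetry between $a$ and $b$, the second statement implies the first.

It remains to show that $X'$ lies in $A_X$ or $B_X$, because $X'\subseteq B_X$ gives $X\subseteq A_{X'}$ and hence $\phi(X)>\phi(X')$. Take an $a$--$b$ path through $X'$, and let $Q$ be its maximal subpath that contains $X'$ and avoids $N[X]$. If $Q$ contains neither $a$ nor $b$, then the two vertices next to $Q$ on this path are non-adjacent and lie in $N(X)$. Joining them through $X$ gives a long cycle, a contradiction. This proves \eqref{st:compare}.
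\medskip

Let $X$ be the first segment of an $a$--$b$ path, and let $X'$ be the last segment of a possibly different $a$--$b$ path. All vertices of $N[X]$ are within distance $o+2$ of $a$. The part of the second path from $X'$ to $b$ is within distance $o+1$ of $b$. So $X'\subseteq B_X$, and $\phi(X)>\phi(X')$ by \eqref{st:compare}. Hence there is a number $z$ such that $\phi\ge z$ on all first segments and $\phi<z$ on all last segments.

A \emph{crossing} is a subpath with $o+1$ vertices of an $a$--$b$ path that is the union of two segments $X,X'$ with $\phi(X)\ge z>\phi(X')$. Every $a$--$b$ path contains a crossing.

\sta{\label{st:crossings}Every two crossings touch.}

Suppose that $W_1=X_1\cup X_1'$ and $W_2=X_2\cup X_2'$ are anticomplete crossings, where $\phi(X_i)\ge z>\phi(X_i')$. We use \eqref{st:compare} repeatedly. Since $\phi(X_1)>\phi(X_2')$, we have $X_2'\subseteq B_{X_1}$. As $W_2$ is connected, $X_2\subseteq B_{X_1}$, and so $X_1\subseteq A_{X_2}$. As $W_1$ is connected, $X_1'\subseteq A_{X_2}$. But then $\phi(X_1')>\phi(X_2)\ge z$, a contradiction. This proves \eqref{st:crossings}.
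\medskip

Crossings avoid $a$ and $b$, so they are sets of vertices of $G$. By Lemma~\ref{lem:select} with $m=2$, some set $Y$ with $\alpha(Y)\le32D(o+1)^2$ meets all of them. We may take $Y$ inside their union, and then $Y$ is as required.
\end{proof}

Given a set $I$, call a set \emph{heavy} if it contains more than half of the elements of $I$. Any two heavy sets intersect. The next lemma is the well-known Gy\'arf\'as path argument; see \cite{CPPT}.

\begin{lemma}\label{lem:gyarfas}
Let $G$ be a graph with no long cycle and with a heavy component. Then there is a path $X$ with at most $o$ vertices such that $G\sm N[X]$ has no heavy component.
\end{lemma}
\begin{proof}
Let $K_0$ be the heavy component, and choose $v_1\in K_0$. Given $v_1,\dots,v_i$, suppose that $G\sm N[\{v_1,\dots,v_i\}]$ has a heavy component $K_i$. Then $K_i\subsetneq K_{i-1}$. Choose $v_{i+1}\in K_{i-1}\sm K_i$ with a neighbor in $K_i$; it is adjacent to $v_i$. The process ends with a path $v_1,\dots,v_m$ for which $K_m$ does not exist. We may assume that $m>o$. Let $X$ consist of the last $o$ vertices of this path.

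Suppose that $G\sm N[X]$ has a heavy component $K$. It meets $K_{m-1}$, but is not contained in $K_{m-1}$, since $K_m$ does not exist. So some $w\in K\sm K_{m-1}$ has a neighbor in $K_{m-1}$. Then $w$ has a neighbor $v_i$, and the largest such $i$ is at most $m-o$. The path $w,v_i,\dots,v_m$ closes through $K_{m-1}$ to a long cycle, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nolong}]
Let $G$ be $K_{t,t}$-free with no long cycle. Let $\ell=2o+2$, and put
\[
R=100\mu D\ell o^2+1,\qquad q=16Do^2R,\qquad q'=16D\ell^2R^2,\qquad \eta=2q+q'+oR+32D(o+1)^2.
\]

\sta{\label{st:balanced}For every $I\subseteq V(G)$, there is a set $Y$ with $\alpha(Y)\le\eta$ such that $G\sm Y$ has no heavy component.}

Suppose not. For each $Y$ with $\alpha(Y)\le q$, let $X_Y$ be given by Lemma~\ref{lem:gyarfas} applied to $G\sm Y$. Since $X_Y\cap Y=\emptyset$, the family of all these paths has order more than $q$. By Lemma~\ref{lem:select}, it has pairwise anticomplete members $X_1,\dots,X_R$, say $X_i=X_{Y_i}$. Let $X$ be their union. For $i<j$, let $\mca F_{ij}$ be the family of paths in $G\sm X$ with at most $\ell$ vertices that touch both $X_i$ and $X_j$.

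Assume that every $\mca F_{ij}$ has order more than $q'$. By Lemma~\ref{lem:select}, there are pairwise anticomplete paths $P_{ij}\in\mca F_{ij}$. Choose $x_i\in X_i$ uniformly and independently, and let $S=\{x_1,\dots,x_R\}$. Let $\mca P$ be the set of paths $P_{ij}$ that touch both $x_i$ and $x_j$. For some choice, $|\mca P|\ge\binom R2/o^2=50\mu D\ell R$.

The vertices of the paths in $\mca P$ split into two stable sets. By Lemma~\ref{lem:sparse}, at most $D(2R+\ell|\mca P|)\le3D\ell|\mca P|$ edges join these vertices to $S$. So at least half of the members of $\mca P$ have traces on $S$ of size at most $6D\ell$. Lemma~\ref{lem:trace}(b) gives $|\mca P|\le48\mu D\ell R$, a contradiction.

So for some $i<j$, a set $Y'\subseteq V(G)\sm X$ with $\alpha(Y')\le q'$ meets every member of $\mca F_{ij}$. After deleting $Y'$ and $X\sm(X_i\cup X_j)$, the sets $X_i$ and $X_j$ are at distance at least $\ell+2=2o+4$. By Lemma~\ref{lem:far}, there is a set $Z$ disjoint from $X_i\cup X_j$ with $\alpha(Z)\le\eta-2q$ such that no component of $G\sm Z$ meets both $X_i$ and $X_j$.

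By assumption, $G\sm(Z\cup Y_i\cup Y_j)$ has a heavy component $K$. The component of $G\sm Z$ that contains $K$ misses one of $X_i,X_j$, say $X_i$, and so is anticomplete to it. Then $K$ is a heavy connected subset of $(G\sm Y_i)\sm N[X_i]$, contrary to the choice of $X_i$. This proves \eqref{st:balanced}.
\medskip

The rest is standard; compare \cite[Lemma 7.1]{CHLS}. We show by induction on $|U|$ that whenever $W\subseteq U\subseteq V(G)$ and $\alpha(W)\le4\eta$, the graph $G[U]$ has a tree decomposition in which all bags have stability number at most $5\eta$ and some bag contains $W$. This gives the theorem with $\kappa=5\eta$.

We may assume that $\alpha(U)>4\eta$, and then, by enlarging $W$, that $\alpha(W)=4\eta$. Let $I$ be a maximum stable subset of $W$. Let $Y$ be the intersection with $U$ of the set given by \eqref{st:balanced}. For each component $K$ of $G[U]\sm Y$, at least $\eta$ vertices of $I$ lie outside $K\cup Y$, and they are anticomplete to $K$. So $\alpha(W\cap K)\le3\eta$ and $K\cup Y\ne U$. Apply induction to the sets $(W\cap K)\cup Y\subseteq K\cup Y$, and attach all the resulting decompositions to a new bag $W\cup Y$. This completes the proof of Theorem~\ref{thm:nolong}.
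\end{proof}

\section{The first spindle}\label{sec:seed}

Here we prove the last ingredient. Recall that $M_0=M(h_0)=t^{O(1)}$.

\begin{theorem}\label{thm:seed}
Let $G$ be a tame graph with no $M_0$-spindle. Then some set $Y$ with $\alpha(Y)\le t^{O(1)}$ meets every long cycle of $G$.
\end{theorem}

We need two lemmas.

\begin{lemma}\label{lem:regions}
Let $F$ be an induced subgraph of $G$ with $\ta(F)\le\kappa$. Let $\mca F$ be a family of subsets of $V(G)$, each meeting $F$ in a non-empty connected set, with order more than $m(2q+\kappa)$. Then there are subfamilies $\mca F_1,\dots,\mca F_m$, each of order more than $q$, such that $A\cap F$ is anticomplete to $A'\cap F$ whenever $A\in\mca F_i$, $A'\in\mca F_j$ and $i\neq j$.
\end{lemma}
\begin{proof}
Take a rooted tree decomposition of $F$ in which all bags have stability number at most $\kappa$ and every node has at most two children. For $A\in\mca F$, the nodes whose bags meet $A$ form a subtree $T_A$. For a node $v$, let $\mca F(v)$ be the family of those $A$ for which $T_A$ consists of descendants of $v$, where $v$ counts as its own descendant. Choose a deepest $v$ such that $\mca F(v)$ has order more than $q$, and let $\mca F_1=\mca F(v)$.

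If $T_A$ contains a descendant of $v$, then either $A$ meets the bag of $v$, or $A\in\mca F(w)$ for a child $w$ of $v$. So these members form a family of order at most $2q+\kappa$. The remaining members form a family of order more than $(m-1)(2q+\kappa)$. Their subtrees are disjoint from those of $\mca F_1$, so their intersections with $F$ are anticomplete to those of $\mca F_1$. Now apply induction on $m$.
\end{proof}

\begin{lemma}\label{lem:dense}
There is $q_1=t^{O(1)}$ with the following property. Let $G$ be a tame graph with no $M_0$-spindle, and let $X$ be a set of at most $d$ vertices such that $G\sm N[X]$ has no long cycle. Then there is a set $Y$ with $\alpha(Y)\le q_1$ such that any $o$ consecutive vertices of any long cycle of $G\sm(X\cup Y)$ include a vertex of $N(X)$.
\end{lemma}
\begin{proof}
Let $F=G\sm N[X]$. Then $\ta(F)\le\kappa$ by Theorem~\ref{thm:nolong}. Put
\[
m_1=c+d^2M_0,\qquad m=m_1(8M_0^\beta+2),\qquad q=64Dm,\qquad q_1=m(2q+\kappa).
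\]
Let $H$ be a long cycle of $G\sm X$, and let $Q$ be a component of $H\cap F$ with at least $o$ vertices. Since $H\not\subseteq F$, the set $Q$ is a path, and $U=N(Q)\cap H$ consists of one or two vertices of $N(X)$. Either $Q\cup U=H$, or $Q\cup U$ is a path with interior $Q$. Let $\mca F$ be the family of all these sets $Q\cup U$. It suffices to show that $\mca F$ has order at most $q_1$.

Suppose not, and let $\mca F_1,\dots,\mca F_m$ be given by Lemma~\ref{lem:regions}. For each $i$, the sets $U$ arising from $\mca F_i$ form a family of order more than $q$. By Lemma~\ref{lem:select}, there are members $Q_i\cup U_i\in\mca F_i$ such that $U_1,\dots,U_m$ are pairwise anticomplete. The paths $Q_1,\dots,Q_m$ are pairwise anticomplete as well. Let $\Gamma$ be the graph on $[m]$ in which distinct $i,j$ are adjacent if $Q_i\cup U_i$ touches $Q_j\cup U_j$.

\sta{\label{st:nostable}$\Gamma$ has no stable set of size $m_1$.}

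Suppose it does. Fewer than $c$ of the corresponding sets $Q_i\cup U_i$ are cycles, so at least $d^2M_0$ of them are paths. Assign a set $C\subseteq X$ to each of these paths as follows. If its ends have a common neighbor $x\in X$, let $C=\{x\}$. Otherwise let $C$ consist of one neighbor in $X$ of each end. Some $M_0$ of the paths are assigned the same set $C$. If $C$ is a clique, then each of them forms a long cycle with $C$. Otherwise any two of them form a long cycle with $C$. So we have an $M_0$-spindle, a contradiction. This proves \eqref{st:nostable}.
\medskip

By \eqref{st:nostable} and Tur\'an's theorem, $\Gamma$ has more than $4mM_0^\beta$ edges. So there are more than $4mM_0^\beta$ pairs $(u,j)$ such that $u\in U_1\cup\dots\cup U_m$ has a neighbor in $Q_j$. The set $U_1\cup\dots\cup U_m$ is the union of two stable sets of size at most $m$. One of them, say $S$, accounts for more than $2mM_0^\beta$ of the pairs.

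Contract each $Q_j$ in $G[S\cup Q_1\cup\dots\cup Q_m]$. The result is a perforated bipartite graph with at most $2m$ vertices and more than $2mM_0^\beta$ edges. By Theorem~\ref{thm:KO}, it has a $K_{M_0,M_0}$ subgraph. Since $M_0\ge R_0$, this gives an $(R_0,M_0)$-swarm in $G$. By Theorem~\ref{thm:swarm}, $G$ has a $2M_0$-flower, and hence an $M_0$-spindle, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seed}]
Let $R=2Ddo$ and $q=16Dd^2R$. Suppose that every set $Y$ with $\alpha(Y)\le R(q+d+q_1+1)$ misses some long cycle. For each $Y$ with $\alpha(Y)\le q$, let $X_Y$ be given by Theorem~\ref{thm:EP} applied to $G\sm Y$. These sets are non-empty, and they form a family of order more than $q$. By Lemma~\ref{lem:select}, it has pairwise anticomplete members $X_1,\dots,X_R$, say $X_i=X_{Y_i}$. Let $Y_i'$ be given by Lemma~\ref{lem:dense} applied to $G\sm Y_i$ and $X_i$.

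Let $W$ be the set of vertices that touch at least $R/o=2Dd$ of the sets $X_i$. The union of the sets $X_i$ splits into $d$ stable sets of size at most $R$. So for every stable set $J\subseteq W$, Lemma~\ref{lem:sparse} gives $2Dd|J|\le dD(R+|J|)$. Hence $\alpha(W)\le R$.

By our assumption, some long cycle avoids $W$ and all the sets $X_i\cup Y_i\cup Y_i'$. Take $o$ consecutive vertices of this cycle. By Lemma~\ref{lem:dense}, every $X_i$ touches one of them. So one of them touches at least $R/o$ of the sets $X_i$, and lies in $W$, a contradiction.
\end{proof}

\section{Putting the pieces together}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:eclipse}]
By Lemma~\ref{lem:pieces}(c), $G$ has no eclipse of height greater than $h$, so we may assume that $h\ge h_0$. Write $M_i=2^iM_0$, and let $j$ be the least positive integer with $M_j\ge M(h)$. Then $j=O(\log h)$. The hypothesis on $R$ and $M$ in Corollary~\ref{cor:kill} holds for the pairs $(R(h),M_j)$ and $(R_0,M_i)$ used below.

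By Theorem~\ref{thm:swarm}, $G$ has no $(R(h),M_j)$-swarm. By Corollary~\ref{cor:kill}(a), we can delete a set of stability number $O(\theta h+t^2)$ to obtain a graph $G_j$ with no $M_j$-flower.

Now let $i=j-1,\dots,0$ in turn. The graph $G_{i+1}$ has no $2M_i$-flower, so by Theorem~\ref{thm:swarm} it has no $(R_0,M_i)$-swarm. By Corollary~\ref{cor:kill}(b), we can delete a set of stability number $t^{O(1)}$ to obtain a graph $G_i$ with no $M_i$-spindle, and in particular no $M_i$-flower.

Finally, by Theorem~\ref{thm:seed}, a set of stability number $t^{O(1)}$ meets every long cycle of $G_0$. Let $Y$ be the union of this set and all the deleted sets. Then $Y$ meets every long cycle of $G$, and
\[
\alpha(Y)\le O(\theta h+t^2)+t^{O(1)}(\log h+1)\le O(\theta h)+t^{O(1)}.
\]
Here we used that $a\log h\le2a\sqrt h\le h+a^2$ for all $a\ge0$. By Theorem~\ref{thm:nolong}, $\ta(G\sm Y)\le\kappa$. Adding $Y$ to every bag gives $\ta(G)\le\alpha(Y)+\kappa$.
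\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:thin}, $G$ has no $(c\rho s^{c-1})$-eclipse. Now apply Theorem~\ref{thm:eclipse}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tw}]
Let $G$ be as in the first assertion. By Theorem~\ref{thm:KO} and Tur\'an's theorem, every $X\subseteq V(G)$ satisfies $|X|\le(2D+1)\alpha(X)$. So by Theorem~\ref{thm:main}, the treewidth of $G$ is at most $(2D+1)\ta(G)\le t^{O(1)}s^{c-1}$. For the second assertion, Ramsey's theorem shows that a graph containing neither $K_t$ nor $K_{t,t}$ has no $K_{r,r}$ subgraph for $r=4^t$. Apply the first assertion with $r$ in place of $t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:log}]
By Lemma~\ref{lem:pieces}(b), the path of an $h$-eclipse has at least $2^h$ edges. So a graph on $n$ vertices has no $\lceil\log n\rceil$-eclipse, and Theorem~\ref{thm:eclipse} applies.
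\end{proof}

\begin{thebibliography}{99}

\bibitem{AGHK} J.~Ahn, J.~P. Gollin, T.~Huynh and O.~Kwon, A coarse Erd\H{o}s--P\'osa theorem, \emph{Proceedings of SODA 2025}.

\bibitem{ACHS} B.~Alecu, M.~Chudnovsky, S.~Hajebi and S.~Spirkl, Induced subgraphs and tree decompositions IX. Grid theorem for perforated graphs, \emph{Advances in Combinatorics} 2025:3. arXiv:2305.15615.

\bibitem{AS} N.~Alon and J.~H. Spencer, \emph{The Probabilistic Method}, fourth edition, Wiley, 2016.

\bibitem{BBD} M.~Bonamy, \'E.~Bonnet, H.~D\'epr\'es, L.~Esperet, C.~Geniet, C.~Hilaire, S.~Thomass\'e and A.~Wesolek, Sparse graphs with bounded induced cycle packing number have logarithmic treewidth, \emph{J. Combin. Theory Ser. B} 167 (2024). arXiv:2206.00594.

\bibitem{BBCD} R.~Bourneuf, M.~Buci\'c, L.~Cook and J.~Davies, On polynomial degree-boundedness, \emph{Advances in Combinatorics} 2024:5. arXiv:2311.03341.

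\bibitem{CEL} M.~Chudnovsky, Ajaykrishnan E~S and D.~Lokshtanov, (Treewidth, clique)-boundedness and poly-logarithmic tree-independence, arXiv:2510.15074.

\bibitem{CHLS} M.~Chudnovsky, S.~Hajebi, D.~Lokshtanov and S.~Spirkl, Tree independence number II. Three-path-configurations, \emph{J. Combin. Theory Ser. B}.

\bibitem{XVI} M.~Chudnovsky, S.~Hajebi and S.~Spirkl, Induced subgraphs and tree decompositions XVI. Complete bipartite induced minors, arXiv:2410.16495.

\bibitem{XVII} M.~Chudnovsky, S.~Hajebi and S.~Spirkl, Induced subgraphs and tree decompositions XVII. Anticomplete sets of large treewidth, arXiv:2411.11842.

\bibitem{CPPT} M.~Chudnovsky, M.~Pilipczuk, M.~Pilipczuk and S.~Thomass\'e, Quasi-polynomial time approximation schemes for the maximum weight independent set problem in $H$-free graphs, \emph{SIAM J. Comput.} 53 (2024).

\bibitem{CMPRR} J.~Czy\.zewska, T.~Masa\v{r}\'ik, M.~Pilipczuk, A.~Reinald and P.~Rz\k{a}\.zewski, Induced Erd\H{o}s--P\'osa property for long holes, long thetas, and beyond, arXiv:2607.07697.

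\bibitem{DMS} C.~Dallard, M.~Milani\v{c} and K.~\v{S}torgel, Treewidth versus clique number. II. Tree-independence number, \emph{J. Combin. Theory Ser. B} 164 (2024). arXiv:2111.04543.

\bibitem{GH} A.~Gir\~ao and Z.~Hunter, Induced subdivisions in $K_{s,s}$-free graphs with polynomial average degree, preprint, 2023.

\bibitem{HS} S.~Hajebi and S.~Spirkl, Tree-alpha and excluding finitely many graphs, arXiv:2605.01223.

\bibitem{KO} D.~K\"uhn and D.~Osthus, Induced subdivisions in $K_{s,s}$-free graphs of large average degree, \emph{Combinatorica} 24 (2004), 287--304.

\bibitem{Mader} W.~Mader, Homomorphieeigenschaften und mittlere Kantendichte von Graphen, \emph{Math. Ann.} 174 (1967), 265--268.

\bibitem{Sauer} N.~Sauer, On the density of families of sets, \emph{J. Combin. Theory Ser. A} 13 (1972), 145--147.

\bibitem{Shelah} S.~Shelah, A combinatorial problem; stability and order for models and theories in infinitary languages, \emph{Pacific J. Math.} 41 (1972), 247--261.

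\bibitem{Yolov} N.~Yolov, Minor-matching hypertree width, \emph{Proceedings of SODA 2018}, 219--233.

\end{thebibliography}

\end{document}
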